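\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\title{A Short Proof of the Universal Lipschitz Extension Property of Gromov Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that Banach-valued Lipschitz functions on a subset of a finite direct sum of Gromov hyperbolic spaces of bounded geometry extend, by a bounded linear operator, to every metric space containing that subset. We give a short self-contained proof. The extension is a one-parameter average of arithmetic means of the function over nested finite sets. Its norm is at most linear in the number of summands.
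\end{abstract}

\section{Formulation of Main Results}

We begin with the terminology, which follows [BB].

All metrics are denoted by $d$, the open ball with center $x$ and radius $r$ by $B_r(x)$, and the cardinality of a set $P$ by $|P|$. For a metric space $M$ and a Banach space $X$, let $\Lip(M,X)$ be the space of Lipschitz maps $f:M\to X$, seminormed by the Lipschitz constant $L(f)$. For a nonempty $S\subset M$, let $\lambda(S,M;X)$ be the infimum of the norms of linear operators $E:\Lip(S,X)\to\Lip(M,X)$ with $Ef|_S=f$.

A map $\phi$ is a {\em $C$-isometric embedding} $(C\ge1)$ if
$$
C^{-1}d(x,y)\le d(\phi(x),\phi(y))\le C\,d(x,y)\quad\text{for all }x,y.
$$
The {\em direct sum} $\oplus_{i=1}^NU_i$ of metric spaces is their product with the maximum metric.

\begin{Def}
A metric space $U$ is universal if there is a number $c(U)$ such that $\lambda(S,M;X)\le c(U)$ for all $M$, all $X$ and all $S\subset M$ which embed isometrically into $U$.
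\end{Def}

\begin{Def}
The class ${\cal G}_n(R,K)$ consists of the metric spaces in which each ball $B_R(u)$ has a $K$-isometric embedding into Euclidean $\mathbb R^n$. The members of these classes are said to have bounded geometry.
\end{Def}

\begin{Def}
A geodesic space is $\delta$-hyperbolic if, in every geodesic triangle, each point of one side is at distance at most $\delta$ from some point of the other two sides.
\end{Def}

Our aim is the main theorem of [BB] (Theorem 1.5 there), in the strong form of [BB, Remark 1.2]. The proof also gives an explicit constant.

\begin{Th}\label{main}
Let $U=\oplus_{i=1}^NU_i$, where $U_i$ is $\delta_i$-hyperbolic and belongs to ${\cal G}_{n_i}(R_i,K_i)$. Then $U$ is universal. Moreover, if a subset $S$ of an arbitrary metric space $M$ has a $C$-isometric embedding into $U$, then for every Banach space $X$
\begin{equation}\label{bound}
\lambda(S,M;X)\le c_0\,C^2\sum_{i=1}^N n_i\Bigl(1+\frac{\delta_i}{R_i}\Bigr)\ln(2K_i),
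\end{equation}
where $c_0$ is a numerical constant.
\end{Th}

A space is {\em $D$-doubling} if every open ball is covered by $D$ open balls of half the radius. The same argument yields [BB, Corollary 1.9].

\begin{Cor}\label{cor}
In Theorem \ref{main}, any of the summands may instead be a $D_i$-doubling space. The corresponding term in (\ref{bound}) is then $\ln(2D_i)$.
\end{Cor}

Only one property of $U$ enters the construction of the operator.

\begin{Def}\label{round}
A metric space $U$ belongs to ${\cal R}(\nu,c)$ if for every $r>0$ there is a map $q_r:U\to U$, called a rounding, such that
\begin{itemize}
\item[(i)] $d(u,q_r(u))\le cr$ for all $u\in U$;
\item[(ii)] $|q_r(A)|\le\nu$ for all $A\subset U$ with $\diam A\le r$.
\end{itemize}
No continuity or measurability of $q_r$ is required.
\end{Def}

\begin{Th}\label{ext}
If a subspace $S$ of a metric space $M$ belongs to ${\cal R}(\nu,c)$, then
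$$
\lambda(S,M;X)\le 400(1+2c)\ln(5\nu).
$$
The operator realizing this bound maps $f$ to a function with values in the closed convex hull of $f(S)$.
\end{Th}

Theorem \ref{main} and Corollary \ref{cor} are derived from Theorem \ref{ext} in Section 2, and Theorem \ref{ext} is proved in Section 3. No result from the literature is used.

\begin{Rem}
{\rm (a) The proof in [BB] embeds $U$ into a sum of Lobachevski spaces and a Euclidean space, by means of the theorems of [BS], [LPS] and [NPSS]. It then applies an extension theorem for spaces of pointwise homogeneous type [BB, Theorem 1.14], whose proof takes up most of that paper. We neither use nor reprove that theorem.

(b) The shortest earlier route known to us goes through Nagata dimension. Lang and Schlichenmaier [LS, Lemmas 2.3 and 3.4, Proposition 3.5, Theorem 2.6] show that this dimension is finite for hyperbolic spaces that are doubling at small scales, and for their products. Extension from sets of finite Nagata dimension is due to them as well. Naor and Silberman [NS, Corollary 5.2] gave another proof, using the random partitions of Lee and Naor [LN]. The most streamlined version is Basso's [Ba, Theorem 1.2], which has a logarithmic bound and is linear for Banach targets. It builds a Whitney-type covering of $M\setminus S$ and a special partition of unity in the manner of [JLS]. It then passes from pointwise to global Lipschitz bounds after embedding $M$ into a Banach space.

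(c) Definition \ref{round} is a reformulation of finite Nagata dimension: take the fibers of $q_r$ as a covering. Thus Theorem \ref{ext} and Proposition \ref{hyp} below are, in substance, the results of [Ba] and [LS]. What we offer is a simpler proof. The main saving is formula (\ref{op}), which replaces all the steps of the extension argument described in (b). There is no Whitney covering, partition of unity or auxiliary embedding, and the values at two points are compared directly. On the geometric side, one map, obtained straight from the slim triangle condition, serves at all scales. Colorings and the product formula for the dimension are not needed.

(d) Two ideas are borrowed. Moving points toward a base point along geodesics is Gromov's method of bounding asymptotic dimension [G], worked out in [R] and [LS]. Averaging uniform measures on nested finite sets, so that the ratios of cardinalities telescope, is Ozawa's argument for property A [O]; a related use of a random radius occurs in [CKR] and [LN]. Here we let the same parameter also govern the range of scales, and this turns the average into an extension operator.}
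\end{Rem}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

A set is {\em $\epsilon$-separated} if its distinct points are at distance at least $\epsilon$. If $Z$ is a maximal $\epsilon$-separated subset of $U$, there is a map $z:U\to Z$ with $d(u,z(u))<\epsilon$ for all $u$.

\begin{Prop}\label{hyp}
A $\delta$-hyperbolic space $U\in{\cal G}_n(R,K)$ belongs to ${\cal R}(2D^k,4)$, where $D:=(1+6K^2)^n$ and $k:=\lceil 8+21\delta/R\rceil$.
\end{Prop}
{\bf Proof.} Fix $r>0$, put $\epsilon:=\min(r,R/3)$, and take $Z$ and $z$ as above. We first show that
\begin{equation}\label{count}
|Z\cap B_{j\epsilon}(u)|\le D^j\qquad(u\in U,\ j=1,2,\dots).
\end{equation}
As $3\epsilon\le R$, the set $Z\cap B_{3\epsilon}(u)$ is mapped injectively onto an $\epsilon/K$-separated subset of a ball of radius $3K\epsilon$ in $\mathbb R^n$. Comparison of volumes gives $|Z\cap B_{3\epsilon}(u)|\le D$, which covers the case $j=1$. Next let $w\in Z\cap B_{(j+1)\epsilon}(u)$. A geodesic from $w$ to $u$ contains a point $v$ with $d(w,v)\le2\epsilon$ and $d(v,u)\le(j-1)\epsilon$. So $w$ lies in the ball of radius $3\epsilon$ about the point $z(v)\in Z\cap B_{j\epsilon}(u)$, and (\ref{count}) follows by induction.

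Now fix $o\in U$ and, for each $u\in U$, a geodesic segment $[o,u]$. Let $p(u)$ be the point of this segment whose distance from $o$ is
$$
h(u):=r\max\{0,\lfloor d(o,u)/r\rfloor-2\}.
$$
Then $d(u,p(u))<3r$, and $d(u,p(u))\ge2r$ unless $p(u)=o$. We claim that
\begin{equation}\label{close}
d(u,v)\le r,\ \ h(u)=h(v)\quad\Longrightarrow\quad d(p(u),p(v))\le7\min(r,\delta).
\end{equation}
The bound $7r$ is the triangle inequality, so we may assume that $r>\delta$, and also that $u\ne v$ and $h(u)>0$. Every point of a segment $[u,v]$ is then at distance at least $2r-r>\delta$ from $p(u)$. By hyperbolicity, $d(p(u),w)\le\delta$ for some $w\in[o,v]$. Hence
$$
d(w,p(v))=|d(o,w)-h(v)|=|d(o,w)-d(o,p(u))|\le\delta,
$$
and $d(p(u),p(v))\le2\delta$. This proves (\ref{close}).

The rounding is $q_r:=z\circ p$. It moves points by less than $3r+\epsilon\le4r$. A set of diameter at most $r$ splits into at most two parts on which $h$ is constant. If $u$ and $v$ lie in the same part, then by (\ref{close})
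$$
d(p(u),q_r(v))<7\min(r,\delta)+\epsilon\le k\epsilon,
$$
because $\min(r,\delta)\le(1+3\delta/R)\epsilon$. By (\ref{count}), $q_r$ takes at most $D^k$ values on each part.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{hyp}, $U_i\in{\cal R}(\nu_i,4)$, where $\ln\nu_i$ is at most a numerical multiple of the $i$-th term in (\ref{bound}). Rounding each coordinate separately, we get roundings $q_r$ showing that $U\in{\cal R}(\nu,4)$ with $\nu:=\nu_1\cdots\nu_N$.

Let $\phi:S\to U$ be a $C$-isometric embedding and let $r>0$. The fibers of $q_{Cr}\circ\phi$ have diameter at most $8C^2r$, and a subset of $S$ of diameter at most $r$ meets at most $\nu$ of them. Mapping each nonempty fiber to one of its points, we see that $S\in{\cal R}(\nu,8C^2)$. Theorem \ref{ext} now gives
$$
\lambda(S,M;X)\le6800\,C^2\Bigl(\ln5+\sum_{i=1}^N\ln\nu_i\Bigr),
$$
which implies (\ref{bound}).\hfill$\Box$

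\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} In a $D$-doubling space take $q_r:=z$ with $\epsilon:=r$. A set of diameter at most $r$ is mapped into $Z\cap B_{2r}(u)$, where $u$ is any of its points. This ball is covered by $D^2$ open balls of radius $r/2$, each containing at most one point of $Z$. So the space belongs to ${\cal R}(D^2,1)$, and the preceding proof applies.\hfill$\Box$

\section{Proof of Theorem \ref{ext}}

Let $q_r:S\to S$ be the given roundings. Put $\rho(x):=d(x,S)$ and $b:=25(1+2c)$.

\medskip
\noindent{\bf A. \underline{The operator}}
\medskip

For $x\in M$ with $\rho(x)>0$ and for $2\le t\le5$, define a subset of $S$ by
\begin{equation}\label{sets}
P_t(x):=\bigl\{q_{10r}(s)\ :\ s\in S,\ \ r\in2^{\mathbb Z},\ \ d(x,s)<tr,\ \ r<t\rho(x)\bigr\},
\end{equation}
where $2^{\mathbb Z}$ is the set of integer powers of $2$. These sets increase with $t$.

\begin{Lm}\label{size}
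We have $1\le|P_t(x)|\le5\nu$ and $P_t(x)\subset B_{b\rho(x)}(x)$.
\end{Lm}
{\bf Proof.} There are $r\in2^{\mathbb Z}$ with $\rho(x)\le r<2\rho(x)$ and $s\in S$ with $d(x,s)<2\rho(x)$. Hence $P_2(x)\ne\emptyset$.

Every pair $(s,r)$ in (\ref{sets}) satisfies $\rho(x)/5<r<5\rho(x)$, which leaves at most five values of $r$. For each of them, $s$ ranges over a subset of $B_{5r}(x)$. This subset has diameter at most $10r$, so $q_{10r}$ takes at most $\nu$ values on it. Finally, $d(x,q_{10r}(s))<5r+10cr<b\rho(x)$.\hfill$\Box$

\medskip
Let $f\in\Lip(S,X)$. On the closure $\overline S=\{\rho=0\}$, define $Ef$ as the continuous extension of $f$; it has the same Lipschitz constant as $f$. Elsewhere set
\begin{equation}\label{op}
Ef(x):=\int_3^4\langle f\rangle_{P_t(x)}\,dt,\qquad\text{where}\quad\langle f\rangle_P:=\frac1{|P|}\sum_{a\in P}f(a).
\end{equation}
The integrand is a step function of $t$, so (\ref{op}) is a finite convex combination of values of $f$, with coefficients independent of $f$. Thus $E$ is a linear extension operator, and $Ef$ takes values in the closed convex hull of $f(S)$.

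\medskip
\noindent{\bf B. \underline{The Lipschitz estimate}}
\medskip

Let $L(f)\le1$, and let $x,y\in M$ with $\rho(x)\le\rho(y)$. We must show that
\begin{equation}\label{goal}
\|Ef(x)-Ef(y)\|\le16\,b\ln(5\nu)\,d(x,y).
\end{equation}

\noindent{\bf (1)} Suppose that $\rho(x)\le4d(x,y)$, so that $\rho(y)\le5d(x,y)$. By Lemma \ref{size}, $Ef(x)$ is a convex combination of values of $Ef|_{\overline S}$ at points within distance $b\rho(x)$ of $x$. This holds trivially if $\rho(x)=0$, and the same is true for $y$. Therefore
$$
\|Ef(x)-Ef(y)\|\le b\rho(x)+d(x,y)+b\rho(y)\le(1+9b)\,d(x,y),
$$
which implies (\ref{goal}).

\medskip
\noindent{\bf (2)} Suppose that $\rho(x)>4d(x,y)$, and put $\eta:=4d(x,y)/\rho(x)<1$. For $s\in S$, the numbers $d(x,s)$ and $d(y,s)$ are at least $\rho(x)$ and differ by at most $\eta\rho(x)/4$. So each is at most $1+\eta/4$ times the other, and the same holds for $\rho(x)$ and $\rho(y)$. Since $(1+\eta/4)t\le t+\eta$ for $t\le4$, definition (\ref{sets}) gives
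$$
I:=P_{t-\eta}(x)\ \subset\ P_t(y)\ \subset\ P_{t+\eta}(x)=:J\qquad(3\le t\le4).
$$
The set $P_t(x)$ also lies between $I$ and $J$. Hence both means $\langle f\rangle_{P_t(x)}$ and $\langle f\rangle_{P_t(y)}$ give weight at least $1/|J|$ to every point of $I$. After subtracting the common part $|J|^{-1}\sum_{a\in I}f(a)$, each of them becomes $1-|I|/|J|$ times a point of the convex hull of $f(J)$. By Lemma \ref{size}, this hull has diameter at most $2b\rho(x)$. Writing $g(t):=\ln|P_t(x)|$ and using $1-\tau\le-\ln\tau$, we obtain
$$
\|\langle f\rangle_{P_t(x)}-\langle f\rangle_{P_t(y)}\|\le2b\rho(x)\Bigl(1-\frac{|I|}{|J|}\Bigr)\le2b\rho(x)\bigl(g(t+\eta)-g(t-\eta)\bigr).
$$
The function $g$ is monotone and $0\le g\le\ln(5\nu)$, so
$$
\int_3^4\bigl(g(t+\eta)-g(t-\eta)\bigr)\,dt=\int_{4-\eta}^{4+\eta}g(t)\,dt-\int_{3-\eta}^{3+\eta}g(t)\,dt\le2\eta\ln(5\nu).
$$
Thus $\|Ef(x)-Ef(y)\|\le4b\eta\rho(x)\ln(5\nu)$. This is (\ref{goal}), and the theorem is proved.\hfill$\Box$

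\end{document}
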